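\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Gr}{\mathit{Gr}}
\newcommand{\rk}{\mathrm{rk}}

\title{Basis shape loci and positroid varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The row spaces of the matrices with a given zero/nonzero pattern form a basis shape locus in the Grassmannian. Marcott proved that if the transversal matroid of the pattern is a positroid, then the closure of this locus is the corresponding positroid variety. We give a short proof that involves no dimension count. Cramer's rule shows that having a basis of a given shape is an open condition on any matroid stratum. Gaussian elimination joins any two representations of a positroid by a rational curve of representations. The theorem follows from these two facts.
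\end{abstract}

\section{Introduction}

Fix integers $1 \leq k \leq n$ and a list $\calS = (S_1, \dots, S_k)$ of subsets of $[n]$, with repetitions allowed. A real $k \times n$ matrix has \textit{shape} $\calS$ if its $i,j$ entry is nonzero exactly when $j \in S_i$.

\begin{definition}[\cite{marcott}]
The \textit{basis shape locus} $L(\calS) \subseteq \Gr(k,n)$ consists of the row spaces of the rank $k$ matrices of shape $\calS$.
\end{definition}

Write $\calB(\calS)$ for the transversal matroid of $\calS$, and $V_{\calB}$ for the set of points of $\Gr(k,n)$ representing a matroid $\calB$. Section \ref{sec:background} recalls these notions. Our purpose is to reprove the main theorem of Marcott's paper.

\begin{theorem}[Theorem 5.1 in \cite{marcott}] \label{thm:main}
If $\calB(\calS)$ is a positroid, then $\overline{L(\calS)}$ equals the positroid variety $\overline{V_{\calB(\calS)}}$.
\end{theorem}

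Closure and density refer to the Euclidean topology. Sets with the same Euclidean closure have the same Zariski closure, so the Zariski version of the theorem follows. The proof also works unchanged in the complex Grassmannian. Its idea is visible in a small case.

\begin{example}
Take $\calS = (3456, 1256, 1234)$, so that $\calB(\calS) = \binom{[6]}{3}$. The columns of a matrix for $W \in V_{\calB(\calS)}$ are six points $p_1, \dots, p_6$ of the projective plane, no three collinear. Up to scale, $W$ has exactly one vector with support $3456$, namely the list of values of a linear form vanishing at $p_1$ and $p_2$. The other two supports are similar. Thus the matroid alone supplies vectors with the right supports, and the only question is whether they are independent. They are, unless the lines $p_1p_2$, $p_3p_4$, $p_5p_6$ are concurrent. So $L(\calS) \cap V_{\calB(\calS)}$ is the open subset of $V_{\calB(\calS)}$ on which $\Delta_{123}\Delta_{456} \neq \Delta_{124}\Delta_{356}$.
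\end{example}

Lemma \ref{lem:open} shows that $L(\calS)$ meets every matroid stratum in a Zariski open subset of that stratum. This is the new step. Given the standard geometry of positroid varieties, it implies the theorem at once (Remark \ref{rem:kls}). We do not assume that geometry: Proposition \ref{prop:curve} proves what is needed directly, and Section \ref{sec:main} concludes. Beyond linear algebra, the only result the proof quotes is Oh's description of the bases of a positroid \cite{oh}. Section \ref{sec:general}, which the proof does not use, treats transversal matroids that need not be positroids.

The only earlier proof we know is Marcott's, which compares dimensions. It reduces to a minimal presentation by eliminating variables, and finds $\dim L(\calS)$ by an induction based on an extremal lemma about set systems. A M\"obius function computation matches the answer with Ford's expected codimension. The proof then invokes Ford's theorem that positroid varieties have the expected codimension \cite{ford}, which itself uses Oh's theorem, and ends with the Marsh--Rietsch parametrization \cite{mr, tw}. None of these steps is needed here.

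Section \ref{sec:curves} is an elementary rendering of known ideas. Knutson, Lam, and Speyer \cite{kls} study positroid varieties by lifting them to Richardson varieties in the flag variety, and we use the same lift. Our use of triangular factorization is adapted from the irreducibility argument for intersections of opposite Schubert cells, which goes back to Richardson \cite{richardson}.

Interest in the theorem comes largely from $\mathcal{N}=4$ SYM theory, where it identifies the spaces parametrized by Wilson loop diagrams with positroid cells up to measure zero; see \cite{afy} and Section 8 of \cite{marcott}.

\section{Background and notation} \label{sec:background}

\subsection{Matroids}

We identify a matroid on $[n]$ with its set of bases $\calB$ and write $\rk$ for its rank function. A point $V \in \Gr(k,n)$ \textit{represents} $\calB$ if its Pl\"ucker coordinate $\Delta_I(V)$ is nonzero exactly for $I \in \calB$. These points form the \textit{matroid stratum} $V_{\calB}$.

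For $X \subseteq [n]$, let $X^c = [n] \setminus X$, and let $\rr^X \subseteq \rr^n$ be the space of vectors vanishing on $X^c$. If $V \in V_{\calB}$, then the coordinate functions indexed by $X$ span a subspace of $V^*$ of dimension $\rk(X)$. Hence
\begin{equation} \label{eqn:rank}
\dim(V \cap \rr^X) = k - \rk(X^c), \qquad \dim(V + \rr^X) = |X| + \rk(X^c).
\end{equation}

\subsection{Positroids}

A matroid is a \textit{positroid} if it is represented by a real point whose Pl\"ucker coordinates are all nonnegative. In that case $\overline{V_{\calB}}$ is called its \textit{positroid variety}. The \textit{cyclic intervals} of $[n]$ are the sets $\{a+1, \dots, b\}$ with $0 \leq a \leq b \leq n$, together with their complements.

\begin{theorem}[Oh \cite{oh}; see also Proposition 5.6 in \cite{arw}] \label{thm:oh}
Let $\calB$ be a positroid of rank $k$ on $[n]$. If $I \in \binom{[n]}{k}$ satisfies $|I \cap X| \leq \rk(X)$ for every cyclic interval $X$, then $I \in \calB$.
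\end{theorem}

\subsection{Transversal matroids}

A \textit{transversal} of $\calS$ is a set of $k$ distinct elements $j_1, \dots, j_k$ with $j_i \in S_i$. We assume that one exists, as it does under the hypothesis of Theorem \ref{thm:main}. The transversals are the bases of a matroid $\calB(\calS)$, and $\calS$ is called a \textit{presentation} of it. The next observation goes back to Edmonds \cite{edmonds} and is Proposition 3.1 in \cite{marcott}.

\begin{proposition} \label{prop:generic}
The set $L(\calS) \cap V_{\calB(\calS)}$ is nonempty and dense in $L(\calS)$.
\end{proposition}

\begin{proof}
Regard the nonzero entries of a matrix of shape $\calS$ as variables. Its minor $\Delta_I$ is a signed sum of distinct monomials, one for each way of writing $I$ as a transversal. So $\Delta_I$ is a nonzero polynomial exactly when $I \in \calB(\calS)$. The product of these nonzero polynomials is nonvanishing on a dense set of matrices of shape $\calS$, and a rank $k$ matrix determines its row space continuously.
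\end{proof}

\section{Basis shape loci}

Within a matroid stratum, a basis of shape $\calS$ can be carried from one plane to the planes around it.

\begin{lemma} \label{lem:open}
Let $\calB$ be any matroid and let $V \in L(\calS) \cap V_{\calB}$. There is a homogeneous polynomial $P$ in the Pl\"ucker coordinates such that $P(V) \neq 0$, and every $W \in V_{\calB}$ with $P(W) \neq 0$ lies in $L(\calS)$.
\end{lemma}

\begin{proof}
Let $\mathbf{v}_1, \dots, \mathbf{v}_k$ be a basis of $V$ with supports $S_1, \dots, S_k$. For each $i$, choose a maximal independent subset $J_i$ of $S_i^c$ and extend it to a basis $B_i \in \calB$. Given $W \in V_{\calB}$, let $\mathbf{w}_i$ be the unique vector in $W$ that agrees with $\mathbf{v}_i$ in the coordinates $B_i$. In particular, $\mathbf{w}_i$ vanishes on $J_i$. Since $W$ represents $\calB$, each coordinate function on $W$ indexed by $S_i^c$ is a linear combination of those indexed by $J_i$. So $\mathbf{w}_i$ vanishes on all of $S_i^c$.

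Let $A$ be the matrix with rows $\Delta_{B_i}(W)\, \mathbf{w}_i$. By Cramer's rule, its entries are fixed linear forms in the Pl\"ucker coordinates of $W$. Put
\begin{displaymath}
P = \Delta_{B_1}(A) \prod_{i=1}^{k} \prod_{j \in S_i} A_{ij}.
\end{displaymath}
If $P(W) \neq 0$, then $A$ has rank $k$, shape $\calS$, and row space $W$. For $W = V$ we have $\mathbf{w}_i = \mathbf{v}_i$, so $P(V) \neq 0$.
\end{proof}

\section{Curves in positroid strata} \label{sec:curves}

By a \textit{rational curve} in $V_{\calB}$ we mean a family of points $V_t \in V_{\calB}$, defined for all but finitely many $t \in \rr$, whose Pl\"ucker coordinates are given by rational functions of $t$. The goal of this section is the following statement, in which set systems play no part.

\begin{proposition} \label{prop:curve}
If $\calB$ is a positroid and $V, W \in V_{\calB}$, then there is a rational curve in $V_{\calB}$ with $V_0 = V$ and $V_1 = W$.
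\end{proposition}

For $0 \leq a \leq n$, set $E_a = \rr^{\{1, \dots, a\}}$ and $F_a = \rr^{\{a+1, \dots, n\}}$. We let $n \times n$ matrices act on $\rr^n$ as on column vectors. Invertible upper triangular matrices then preserve each $E_a$, and invertible lower triangular matrices preserve each $F_a$. We need the usual echelon form for a chain of subspaces.

\begin{lemma} \label{lem:echelon}
Let $C_1 \subseteq \dots \subseteq C_m = \rr^n$ and $C'_1 \subseteq \dots \subseteq C'_m = \rr^n$ be chains of subspaces with $\dim(C_i \cap E_a) = \dim(C'_i \cap E_a)$ for all $i$ and $a$. Then some upper unitriangular matrix takes $C_i$ to $C'_i$ for all $i$. The same holds with $F_a$ in place of $E_a$ and lower in place of upper.
\end{lemma}

\begin{proof}
Call $a \in [n]$ a \textit{pivot} of $C_i$ if $C_i \cap E_a \neq C_i \cap E_{a-1}$. For each $a$, take the first $C_i$ having $a$ as a pivot, and choose $\mathbf{c}_a \in C_i \cap E_a$ with $a^{th}$ coordinate $1$. Each $C_i$ has $\dim C_i$ pivots and contains the corresponding vectors $\mathbf{c}_a$, so it is spanned by them. Choose $\mathbf{c}'_a$ in the same way. The two chains have the same pivots, so the map $\mathbf{c}_a \mapsto \mathbf{c}'_a$ is as required. Reversing the coordinates gives the last sentence.
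\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
To a plane $V$ attach the chain
\begin{displaymath}
\calC(V): \quad V \cap E_0 \subseteq \dots \subseteq V \cap E_n = V = V + E_0 \subseteq \dots \subseteq V + E_n .
\end{displaymath}
The dimension in which a member of this chain meets a coordinate subspace $\rr^Y$ depends only on $\calB$. This follows from (\ref{eqn:rank}), since $E_a \cap \rr^Y$ and $E_a + \rr^Y$ are coordinate subspaces and
\begin{displaymath}
\dim\big((V+E_a) \cap \rr^Y\big) = \dim(V + E_a) + |Y| - \dim(V + E_a + \rr^Y).
\end{displaymath}
So Lemma \ref{lem:echelon} gives an upper unitriangular $U$ and a lower unitriangular $N$, each taking $\calC(V)$ to $\calC(W)$. The matrix
\begin{displaymath}
H_t = (1-t)\,\mathrm{Id} + t\, N^{-1} U
\end{displaymath}
therefore maps every member of $\calC(V)$ into itself.

The leading principal minors of $H_t$ are polynomials in $t$, equal to $1$ at $t = 0$ and $t = 1$. Discard their finitely many roots. For the remaining $t$, Gaussian elimination gives a unique factorization $H_t = N_t^{-1} U_t$, with $N_t$ lower unitriangular and $U_t$ invertible upper triangular, and both factors are rational in $t$. Put $V_t = U_t V$. By uniqueness $U_0 = \mathrm{Id}$ and $U_1 = U$, so $V_0 = V$ and $V_1 = W$.

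It remains to find the matroid of $V_t$. Since $U_t$ preserves each $E_a$ and $H_t$ is invertible,
\begin{displaymath}
\calC(V_t) = U_t\, \calC(V) = N_t H_t\, \calC(V) = N_t\, \calC(V).
\end{displaymath}
Let $X = \{a+1, \dots, b\}$. As $N_t$ preserves $F_a$ and $F_b$, we obtain
\begin{align*}
V_t \cap \rr^{X} &= (V_t \cap E_b) \cap F_a = N_t (V \cap \rr^{X}), \\
V_t + \rr^{X^c} &= (V_t + E_a) + F_b = N_t (V + \rr^{X^c}).
\end{align*}
By (\ref{eqn:rank}), every cyclic interval has the same rank in the matroid of $V_t$ as in $\calB$. Each basis of the matroid of $V_t$ thus satisfies the inequalities of Theorem \ref{thm:oh}, and so belongs to $\calB$. Conversely, for $I \in \calB$ the rational function $\Delta_I(V_t)$ is nonzero at $t = 0$ and $t = 1$. After discarding the finitely many zeros of these functions, we have $V_t \in V_{\calB}$.
\end{proof}

\section{Basis shape loci and positroids} \label{sec:main}

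\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\calB = \calB(\calS)$. Proposition \ref{prop:generic} shows that $L(\calS) \subseteq \overline{V_{\calB}}$ and provides a point $V \in L(\calS) \cap V_{\calB}$. Let $P$ be the polynomial given by Lemma \ref{lem:open}.

Take any $W \in V_{\calB}$, and join $V$ to $W$ by a curve $V_t$ as in Proposition \ref{prop:curve}. The rational function $P(V_t)$ is nonzero at $t = 0$, so $V_t \in L(\calS)$ for all but finitely many $t$. Letting $t \to 1$ gives $W \in \overline{L(\calS)}$.
\end{proof}

\begin{remark} \label{rem:kls}
Section \ref{sec:curves} may be replaced by a citation. The planes whose cyclic intervals have the same ranks as in $\calB$ form a smooth irreducible variety, by Theorem 5.9 in \cite{kls}. By Theorem \ref{thm:oh}, $V_{\calB}$ is open in its set of real points. The polynomial $P$ is not identically zero on this variety, so its zeros are nowhere dense in $V_{\calB}$, and Lemma \ref{lem:open} gives $V_{\calB} \subseteq \overline{L(\calS)}$.
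\end{remark}

\section{General transversal matroids} \label{sec:general}

The proof in \cite{marcott} passes through two results on arbitrary presentations, Theorems 3.2 and 3.6 there. We needed neither, but the same viewpoint treats both briefly. Here $\calB = \calB(\calS)$ need not be a positroid, and dimensions are those of semialgebraic sets.

\begin{proposition} \label{prop:dimension}
We have $\dim L(\calS) = \sum_{i=1}^k \big(|S_i| - k + \rk(S_i^c)\big)$.
\end{proposition}

\begin{proof}
The matrices of shape $\calS$ that represent $\calB$ form a set of dimension $\sum_i |S_i|$. It maps onto the dense subset $L(\calS) \cap V_{\calB}$ of $L(\calS)$. The fiber over $V$ is a nonempty open subset of $\prod_i (V \cap \rr^{S_i})$, which has dimension $\sum_i (k - \rk(S_i^c))$ by (\ref{eqn:rank}).
\end{proof}

Every transversal meets $S_i$, so $\rk(S_i^c) \leq k-1$. Thus $\dim L(\calS) \leq \sum_i |S_i| - k$, with equality exactly when, for each $i$, the other $k-1$ sets have a transversal avoiding $S_i$. This is the criterion of Theorem 3.2 in \cite{marcott}, in the form given in Remark 3.3 there.

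\begin{corollary} \label{cor:presentation}
The closure $\overline{L(\calS)}$ depends only on the matroid $\calB$.
\end{corollary}

\begin{proof}
A transversal matroid has a unique maximal presentation $\calT = (T_1, \dots, T_k)$, meaning that every presentation $\calS$ can be reindexed so that $S_i \subseteq T_i$ for all $i$ \cite{bd}. Letting entries tend to zero shows that $L(\calS) \subseteq \overline{L(\calT)}$. Conversely, let $A_1$ be a rank $k$ matrix of shape $\calT$, and let $A_0$ have shape $\calS$ and represent $\calB$. Row $i$ of $A_t = (1-t)A_0 + tA_1$ is supported within $T_i$, so $\Delta_I(A_t) = 0$ for $I \notin \calB$. The other maximal minors are nonzero at $t = 0$. The row spaces of the $A_t$ therefore give a rational curve in $V_{\calB}$, and by Lemma \ref{lem:open} all but finitely many lie in $L(\calS)$. Letting $t \to 1$ gives $L(\calT) \subseteq \overline{L(\calS)}$.
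\end{proof}

\begin{remark}
Theorem 3.6 in \cite{marcott} is stated without closures, but they are necessary. Both $(13, 23)$ and $(123, 123)$ present $\binom{[3]}{2}$. The coordinate $\Delta_{12}$ never vanishes on the first locus, while it vanishes at the span of $(1,1,1)$ and $(1,1,2)$, which lies in the second.
\end{remark}

Finally, the positroid hypothesis cannot be dropped from Theorem \ref{thm:main}. We use Rado's theorem \cite{rado}: vectors chosen generically from subspaces $Z_1, \dots, Z_m$, one from each, are independent if and only if $\dim \sum_{j \in J} Z_j \geq |J|$ for all $J \subseteq [m]$.

\begin{example}
Index $k = 15$ rows by the edges of the complete graph $K_6$. Take $n = 240$ columns, twelve for each of its twenty triangles. Let $S_e$ consist of the columns whose triangle does not contain the edge $e$. In a generic matrix of shape $\calS$, the columns of a triangle $\tau$ are generic in $Q_\tau^{\perp}$, where $Q_\tau \subseteq \rr^{15}$ is spanned by the unit vectors of the three edges of $\tau$.

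Now fix independent vectors $\mathbf{f}_1, \dots, \mathbf{f}_6 \in \rr^{15}$, and let $R_\tau$ be the plane spanned by the $\mathbf{f}_a - \mathbf{f}_b$ for vertices $a, b$ of $\tau$. Form a second family of matrices by choosing the columns of $\tau$ generically in $R_\tau^{\perp}$. For columns from a single triangle, Rado's inequality holds in both families. For two or more distinct triangles, $\bigcap Q_\tau$ and $\bigcap R_\tau$ both have dimension $1$ if the triangles have a common edge, and $0$ otherwise. So in both families, fifteen columns are independent exactly when their triangles have no common edge, and both families represent $\calB(\calS)$. Counting parameters in the second family modulo row operations gives
\begin{displaymath}
\dim V_{\calB(\calS)} \geq 240 \cdot 13 - 15^2 = 2895 > 2865 = 240 \cdot 12 - 15 \geq \dim L(\calS).
\end{displaymath}
Hence $\overline{L(\calS)} \neq \overline{V_{\calB(\calS)}}$.
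\end{example}

\end{document}
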